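\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\td}{\tilde d}

\begin{document}
\title[Concentration in every codimension greater than two]{Concentration on minimal submanifolds of every codimension greater than two for a Yamabe type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
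We study $-\Delta_gu+hu=u^{\frac{N+2}{N-2}\pm\e}$ on a closed manifold and find solutions concentrating on a non-degenerate minimal submanifold of any codimension $N\ge3$. Such solutions were known for $N\ge7$. Their scale is governed by a singular equation on the submanifold, which is nonlocal when $N=3$. The solutions exist for all $\e$ outside a set whose measure vanishes to infinite order at $0$. For closed geodesics we also treat the resonant values: solutions exist for every small $\e$ below the critical exponent and, under one explicit condition, above it.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$, and let $h\in C^\infty(M)$ be such that $A=-\Delta_g+h$ is coercive. For $1\le k\le m-3$ put $N=m-k$ and $p=\frac{N+2}{N-2}$, so that $p+1$ is the $(k+1)$-st critical Sobolev exponent. We consider
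\begin{equation}\label{pb}
-\Delta_gu+hu=u^{q},\quad u>0\ \text{ in }M,\qquad q=p\pm\e,
\end{equation}
for small $\e>0$. The limit equation $-\Delta w=w^p$ in $\R^N$ is solved by the bubbles
$$w_\mu(x)=\alpha\Big(\frac{\mu}{\mu^2+|x|^2}\Big)^{\gamma},\qquad\gamma=\frac{N-2}2,\quad \alpha=(N(N-2))^{\gamma/2},\quad w=w_1 .$$

For $k=0$, Micheletti, Pistoia and V\'etois \cite{mpv} found solutions blowing up at a point. For $k=1$ and $m\ge8$, D\'avila, Pistoia and Vaira \cite{dpv} found solutions blowing up along a closed geodesic, provided $\e$ satisfies a gap condition $|\e l^2-\kappa^2|>c\sqrt\e$ for all $l\in\mathbb N$. Symmetric situations are treated in \cite{gmp}. The general result is due to Deng, Musso and Pistoia \cite{dmp}, and we need some geometry to recall it.

Let $K\subset M$ be a closed connected embedded minimal submanifold of dimension $k$. It is \emph{non-degenerate} if its Jacobi operator is invertible. We use Fermi coordinates $(y,x)$, with $y\in K$, $x\in N_yK$ and $r=|x|$. The volume element is $(1-\frac12\mathcal Q(x,x)+O(r^3))\,dx\,dy$, where
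$$\mathcal Q(x,x)=\tfrac13\mathrm{Ric}(x,x)+\tfrac23\sum_a g(\mathrm{Rm}(X_a,x)x,X_a)+|g(\mathrm{II},x)|^2 .$$
Here $(X_a)$ is an orthonormal basis of $T_yK$ and $\mathrm{II}$ is the second fundamental form. For $N\ge4$ set
\begin{equation}\label{L4}
\cL=-\Delta_K+a_N(h-\Omega),\qquad a_N=\frac{4(N-1)}{(N-2)(N+2)},\qquad \Omega=\frac{3(N-2)}{4(N-1)}\operatorname{tr}\mathcal Q .
\end{equation}
Consider, with the same sign as in \eqref{pb}, the singular equation
\begin{equation}\label{red}
\cL d\pm\frac1d=0,\quad d>0\ \text{ on }K .
\end{equation}
A smooth solution is \emph{non-degenerate} if $\cM=\cL\mp d^{-2}$ has trivial kernel. Up to multiplying $d$ by a constant, \eqref{red} is the equation of \cite{dmp}.

\begin{theorem}[\cite{dmp}]\label{old}
Let $K$ be non-degenerate, let $N\ge7$, and let \eqref{red} have a non-degenerate solution. Then, along some sequence $\e\to0$, problem \eqref{pb} has solutions with
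\begin{equation}\label{conc}
|\nabla u_\e|^2\rightharpoonup\Big(\int_{\R^N}|\nabla w|^2\Big)\,\delta_K ,
\end{equation}
where $\delta_K$ is the volume measure of $K$.
\end{theorem}

This leaves two questions: \emph{what happens for $3\le N\le6$, and which values of $\e$ are allowed?} The first is raised in \cite{dmp}.

For $N=3$ the operator $\cL$ has to be replaced by a nonlocal one. Let $G=A^{-1}$ and
$$\Gamma f=(N-2)|\mathbb S^{N-1}|\,G(f\delta_K),\qquad f\in C^\infty(K).$$
When $N=3$ we define $\cL$ by
\begin{equation}\label{L3}
\Gamma f(y,x)=\frac{f(y)}{r}-\cL f(y)+o(1)\quad\text{as }r\to0 .
\end{equation}
This is a self-adjoint operator of the form $\sqrt{-\Delta_K}$ plus an operator of order zero (Lemma \ref{gamma}). It depends on $g$ and $h$ on the whole of $M$. In every codimension, $\lambda_1(\cL)$ denotes the lowest eigenvalue of $\cL$. Our first result covers all codimensions in which the critical exponent is finite.

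\begin{theorem}\label{main}
Let $K$ be non-degenerate and $N\ge3$. Assume one of the following.
\begin{itemize}
\item[(i)] $q=p-\e$ and $\lambda_1(\cL)>0$.
\item[(ii)] $q=p+\e$ and \eqref{red} has a non-degenerate solution.
\end{itemize}
Then there is a set $\Sigma\subset(0,1)$, with
$$|\Sigma\cap(0,t)|=O(t^l)\quad\text{as }t\to0,\ \text{ for every }l,$$
such that \eqref{pb} has a solution $u_\e$ for each $\e\in(0,1)\setminus\Sigma$, and \eqref{conc} holds as $\e\to0$.
\end{theorem}

The condition in (i) is necessary and sufficient for the solvability of \eqref{red} (Proposition \ref{sing}). In both cases $d$ denotes the solution. To describe $u_\e$, set $\nu=2$ if $N=3$ and $\nu=1$ if $N\ge4$, and define $\delta$ by
\begin{equation}\label{delta}
\e=c_3\,\delta\quad(N=3),\qquad \e=c_4\,\delta^2|\log\delta|\quad(N=4),\qquad \e=c_N\,\delta^2\quad(N\ge5).
\end{equation}
The constants $c_N>0$ are given in \eqref{const}. In the Fermi coordinates of a submanifold which tends to $K$ in $C^2$, one has
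$$u_\e(y,x)=(1+o(1))\,w_{\delta d(y)^\nu}(x)\quad\text{uniformly for }|x|\le\delta^\eta,\ \text{ for each }\eta>0 .$$

The set $\Sigma$ comes from resonance: infinitely many eigenvalues of the linearized operator cross zero as $\e\to0$. Our second result removes this restriction for curves.

\begin{theorem}\label{all}
Let $k=1$ and $m\ge4$. In case {\rm(i)} of Theorem \ref{main}, the solution $u_\e$ exists for every sufficiently small $\e$. The same holds in case {\rm(ii)} if
\begin{equation}\label{twist}
\int_K d^{-1-\nu}\,\cM^{-1}\big(d^{-1-\nu}\big)\,dy\ne0 .
\end{equation}
\end{theorem}

Condition \eqref{twist} is open, and it holds for instance when $d$ is constant. We do not know whether it can be dropped. Nor do we know whether every small $\e$ is allowed when $k\ge2$; the cubic term which disappears in Section \ref{res} need not be negligible then. We take $h$ smooth, while Theorem \ref{old} is stated for $h\in C^2$. Both constructions differentiate $h$ many times.

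The overall scheme is to build an approximation of arbitrary order and then to avoid resonance by monotonicity of eigenvalues. It is due to Malchiodi and Montenegro \cite{mm}. Mahmoudi, Mazzeo and Pacard \cite{mmp} used it to obtain an exceptional set as small as $\Sigma$ for constant mean curvature tubes. For bubbling along submanifolds in Euclidean domains see \cite{dmpa,dmm,demamu}. A nonlocal law for the scale of a concentrating tube also appears, for the heat equation, in \cite{dmwz}.

Three points differ from these works. First, the slow decay of $w$ in low codimension is handled by building the approximation from the global Green operator, with the scale read off from a Pohozaev identity. Second, the small eigenvalues are analysed by duality with the approximation scheme itself. Third, at a resonance the oscillating mode forces the dilation mode, which responds with a factor $1/\e$. This produces a definite quartic term in the reduced energy, and hence a critical point.

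Section \ref{s2} studies \eqref{red}. Section \ref{s3} describes the Laplace--Beltrami operator near $K$, and Section \ref{s4} constructs the approximation. Theorem \ref{main} is proved in Section \ref{s5}, using a linear result established in Section \ref{s6}. Theorem \ref{all} is proved in Section \ref{res}. The expansion of $\Gamma$ is postponed to Section \ref{s8}.

\section{The singular equation on the submanifold}\label{s2}

Put $\Lambda=2-\Delta_K$. We write $\Psi^l$ for the pseudodifferential operators on $K$ of order $l$ and type $(1,0)$. A bar denotes the mean over the spheres $|x|=r$.

\begin{lemma}\label{gamma}
Let $N\in\{3,4\}$ and write $\Gamma f=fr^{2-N}+\Gamma_1f$ near $K$. Then $|\Gamma_1f|+r|\nabla\Gamma_1f|\le Cr^{-1/4}$, and the following hold.
\begin{itemize}
\item[(a)] If $N=3$, then $\Gamma_1f=-\cL f+O(r^{1/2})$, where $\cL$ is symmetric and $\cL-\Lambda^{1/2}\in\Psi^0$. If $f\ge0$, $f\not\equiv0$ and $f(y)=0$, then $\cL f(y)<0$.
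\item[(b)] If $N=4$, there is $P\in\Psi^2$ such that
$$\overline{\Gamma_1f}=\tfrac12(\cL f)\log r+\tfrac14\Lambda(\log\Lambda) f+Pf+O(r^{1/2}).$$
\end{itemize}
The constants are bounded by a multiple of $\|f\|_{C^l}$, for some fixed $l$.
\end{lemma}

\begin{proposition}\label{sing}
Let $N\ge3$. The equation $\cL d=1/d$ has a positive solution if and only if $\lambda_1(\cL)>0$. The solution is then unique and smooth, and $\cM$ is positive definite. The equation $\cL d=-1/d$ can have a positive solution only if $\lambda_1(\cL)<0$.
\end{proposition}

\begin{proof}
If $f\ge0$ vanishes at $y$, then $\cL f(y)\le0$. So for $C$ large, with $(\cL+C)1>0$, the operator $(\cL+C)^{-1}$ preserves positivity. Hence $\cL$ has a first eigenfunction $\varphi\ge0$. It is positive, by Lemma \ref{gamma}(a) or by the strong maximum principle. Testing \eqref{red} with $\varphi$ gives both necessary conditions.

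Let $\lambda_1(\cL)>0$. For small $t$, the functions $t\varphi$ and $\varphi/t$ are a subsolution and a supersolution. For $C$ large, the iteration $d\mapsto(\cL+C)^{-1}(Cd+1/d)$ is monotone between them. It converges to a solution, which is smooth by ellipticity. Uniqueness and positivity of $\cM=\cL+d^{-2}$ follow because $\cL$ is positive and $1/d$ is decreasing in $d$.
\end{proof}

\begin{remark}
For $N\ge4$, $\lambda_1(\cL)>0$ holds if $h>\Omega$ on $K$, but it allows $h-\Omega$ to change sign. For $N=3$ it holds once a large constant $t$ is added to $h$. Indeed, this adds $t(A+t)^{-1}\Gamma1|_K$ to $\cL1$, and that function tends to $+\infty$ uniformly because $\Gamma1$ blows up on $K$.
\end{remark}

\section{The Laplace--Beltrami operator near $K$}\label{s3}

From now on $\delta$ is the basic parameter and $\e$ is given by \eqref{delta}. Let Fermi coordinates be valid for $r\le4r_0$. Fix a cut-off $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi_0(r/R)$ and $\chi=\chi_{r_0}$. We write $\nabla_x$ for derivatives along the fibres of $NK$, and $\nabla_y$ for horizontal derivatives of the normal connection. Set
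$$\rho=(\delta^2+\operatorname{dist}(\cdot,K)^2)^{1/2},\qquad V=\delta^\gamma\rho^{2-N},\qquad \sigma=\min\{2,N-2\},\qquad\beta=\frac1{100m}.$$

\subsection{Orders of magnitude}
We deal with families of functions depending on $\delta$, and possibly on finitely many auxiliary parameters $t\in[0,1]$. The \emph{admissible} vector fields are $\delta\partial_\delta$, the fields $\partial_t$, the smooth fields on $M$ tangent to $K$, and $\delta X$ for any smooth field $X$. Given a weight $\varpi>0$, we write
$$F=\cO(\varpi)$$
if, for every $\eta>0$ and every finite product $D$ of admissible fields, $DF$ exists and $|DF|\le\delta^{-\eta}\varpi$ for all $\delta$ below a threshold depending on $D$ and $\eta$. The same notation is used on $K$ and on $NK$. The symbol $\cO(\delta^\infty)$ means $\cO(\delta^l)$ for all $l$. If $\delta$ runs along a sequence, the field $\delta\partial_\delta$ is omitted; the arguments of Sections \ref{s3} and \ref{s4} apply in both settings. For norms and other numbers, $\cO$ refers only to the bound without derivatives.

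Logarithms of $\delta$ are $\cO(1)$, so $\e$ and $\delta^\sigma$ are interchangeable inside $\cO$. The notation is compatible with products, with fibre integrals, and with real powers of functions $F=\cO(\varpi)$ satisfying $F\ge c\varpi$. If $F=\cO(\varpi)$ then $\nabla F=\cO(\varpi/\rho)$. We shall often use
\begin{equation}\label{weights}
V^p=\delta^2\rho^{-4}V,\qquad \rho^\sigma V^p=\cO(\e\rho^{-2}V),\qquad \int_{r\le2r_0}\rho^{-1}V^2\,dx=\cO(\delta).
\end{equation}
Finally, a family on $K$ which is $\cO(1)$ and bounded by $\delta^s$ is $\cO(\delta^s)$. This follows from the interpolation inequalities in the variables $(\log\delta,t,y)$.

\subsection{Moving the submanifold}
Let $\Phi$ be a small normal section and $K_\Phi=\{\exp_y\Phi(y)\}$. Define an isometry $\iota_\Phi$ from $N_yK$ to the normal space of $K_\Phi$ by parallel transport, orthogonal projection and polar decomposition. For $r\le3r_0$ let
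$$\Theta_\Phi(y,x)=\exp_{\exp_y\Phi(y)}(\iota_\Phi x),$$
and interpolate along geodesics with the identity for $3r_0\le r\le4r_0$. This is a diffeomorphism of $M$ which depends smoothly on the $1$-jet of $\Phi$. Put $g_\Phi=\Theta_\Phi^*g$, $A_\Phi=\Theta_\Phi^*A$ and $G_\Phi=A_\Phi^{-1}$. Problem \eqref{pb} is equivalent to
$$S_\Phi(u):=A_\Phi u-u^q=0 .$$
Integrals over $M$ refer to $g_\Phi$.

The coordinates $(y,x)$ are Fermi coordinates for $g_\Phi$ too. The standard expansion of the metric \cite[Proposition 2.1]{mmp} therefore gives
\begin{equation}\label{A}
A_\Phi=-\Delta_x+H_\Phi\cdot\nabla_x+B_\Phi,\qquad H_\Phi=J\Phi+O(\Phi^2).
\end{equation}
Here $H_\Phi$ is the mean curvature vector of $K_\Phi$, and $J$ is, up to sign, the Jacobi operator. The operator $B_\Phi$ is a polynomial of degree two in vector fields tangent to $K$. Its coefficients depend smoothly on the point and on a finite jet of $\Phi$, and $O(\Phi^2)$ is quadratic in such a jet. By the Gauss lemma, on functions of $(y,r)$ the operator $B_0$ equals
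\begin{equation}\label{B0}
B^\circ=-\Delta_K+h(y,0)+\mathcal Q(x,x)\,r^{-1}\partial_r,
\end{equation}
up to a tangential operator with coefficients $O(r)$.

The induced metric and the normal connection of $K_\Phi$ differ from those of $K$ by $O(\Phi)$. By minimality, the volume element differs by $O(\Phi^2)$. Hence, if $\Phi=\cO(\delta)$,
\begin{equation}\label{metric}
\begin{gathered}
dV_{g_\Phi}=(1+\cO(\rho^2))\,dx\,dy,\\
|\nabla\phi|^2_{g_\Phi}=|\nabla_x\phi|^2+|\nabla_y\phi|^2+\cO(\rho^2)(\nabla\phi,\nabla\phi)+\cO(\rho)(\nabla_y\phi,\nabla_y\phi),
\end{gathered}
\end{equation}
where the last two terms are quadratic forms with coefficients of the stated size.

\subsection{Inverses}
Let $\mu=\delta\hat\mu(y)$, where $\hat\mu=\cO(1)$ lies between two positive constants. Put
$$\cZ=x\cdot\nabla_x+\gamma,\qquad W_\mu=pw_\mu^{p-1},\qquad Z_0=\cZ w_\mu=-\mu\partial_\mu w_\mu,\qquad Z_i=\mu\partial_{x_i}w_\mu\quad(1\le i\le N).$$
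The operator $-\Delta_x-W_\mu$ has kernel spanned by $Z_0,\dots,Z_N$ in $\dot H^1(\R^N)$, and it has Morse index one \cite{be}. Let $Z>0$ solve $\Delta Z+W_1Z=\lambda_0Z$, with $\lambda_0>0$ and $\|Z\|_{L^2}=1$. It is radial and decays exponentially. Set $Z_*=\delta\mu^{-N/2}Z(x/\mu)$. Then
\begin{equation}\label{Zstar}
\int Z_*^2\,dx=\delta^2,\qquad \int(\mu\partial_\mu W_\mu)Z_*^2\,dx=-2\lambda_0\hat\mu^{-2}.
\end{equation}
The second identity is the derivative of the eigenvalue $\lambda_0\mu^{-2}$.

\begin{lemma}\label{inv}
Let $\Phi=\cO(\varkappa\delta)$, where $\varkappa=1$ or $\varkappa=\delta^{-\beta}$.
\begin{itemize}
\item[(a)] If $2\le a\le N$ and $F=\cO(\rho^{-a})$, then $G_\Phi F=\cO(\rho^{2-a})$.
\item[(b)] If $\varphi=\cO(V)$, then $G_\Phi(-\chi\Delta_x\varphi)=\chi\varphi+\cO(\varkappa\rho^\sigma V)$.
\item[(c)] If $F=\cO(V^p)$ on $NK$, there are $\varphi=\cO(V)$ and $b_i(y)=\cO(1)$, linear in $F$, such that $-\Delta_x\varphi-W_\mu\varphi=F-\sum_{i=0}^Nb_iW_\mu Z_i$.
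\end{itemize}
\end{lemma}

\begin{proof}
(a) The kernel of $G_\Phi$ is comparable to $\operatorname{dist}^{2-m}$. The integral of $\rho^{-a}$ over a ball $B(z,s)$ with $s\ge\rho(z)/2$ is at most $Cs^{m-a}|\log\delta|$. Summing over dyadic $s$ gives $G_\Phi(\rho^{-a})\le C|\log\delta|^2\rho^{2-a}$. Interior estimates on balls of radius $\rho/2$ then bound $\rho^l\nabla^lG_\Phi F$ in the same way.

Let $D$ be a product of admissible fields and $\phi=G_\Phi F$. Then $A_\Phi D\phi$ equals $DF$ plus second order operators, with bounded smooth coefficients, applied to shorter products $D'\phi$. By induction these terms and their scaled derivatives are bounded by $\delta^{-\eta}\rho^{-a}$. So the same estimate applies to $D\phi$.

(b) By \eqref{A}, $A_\Phi(\chi\varphi)+\chi\Delta_x\varphi=\cO(\varkappa V)$. Apply (a) with $a=N-\sigma$.

(c) Use the variable $\xi=x/\mu$ and stereographic projection. The operator becomes a multiple of $-\Delta_{\mathbb S^N}-N$, acting on $\varphi/w_\mu$, with bounded right-hand side. Its inverse on the complement of the kernel is bounded on $L^\infty(\mathbb S^N)$ and is $O(N)$-equivariant. It therefore commutes with derivatives in $y,\delta,t$ at fixed $\xi$. Derivatives in $\xi$ are controlled by interior estimates.
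\end{proof}

\section{Construction of an approximate solution}\label{s4}

Let $d$ be a non-degenerate solution of \eqref{red}. Put
\begin{equation}\label{const}
\mathsf b=\frac N{(p+1)^2}\int w^{p+1},\qquad c_3=\frac{2\pi\alpha^2}{\mathsf b},\qquad c_4=\frac{2\pi^2\alpha^2}{\mathsf b},\qquad c_N=\frac1{\mathsf b}\int(\cZ w)^2\quad(N\ge5).
\end{equation}

\begin{proposition}\label{approx}
There are families $\Phi=\cO(\delta)$, $\mu=\delta\hat\mu$ and $u\ge cV$ such that $\hat\mu=\cO(1)$, $\hat\mu\to d^\nu$ and $\delta\partial_\delta\hat\mu\to0$ in every $C^l(K)$, and
\begin{equation}\label{u}
u=\chi w_\mu+\cO(\rho^\sigma V),\qquad S_\Phi(u)=\cO(\delta^\infty).
\end{equation}
The linearized operator $L=A_\Phi-W$, where $W=qu^{q-1}$, has the following properties.
\begin{itemize}
\item[(a)] For each $\psi=\cO(V^p)$ there is $T=\cO(\delta^{-3}V)$ with $LT=\psi+\cO(\delta^\infty)$.
\item[(b)] Suppose also that $\psi$ is even in $x$ up to $\cO(\delta V^p)$, and that $\int\chi\psi Z_0\,dx\to\psi_0$ in $L^2(K)$. Then
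$$\e\int_MT\psi\to\frac\nu{\mathsf b}\int_K\frac{\psi_0}d\,\cM^{-1}\Big(\frac{\psi_0}d\Big)dy .$$
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1. The ansatz.} Let $\tau=\delta^{\sigma-2\beta}$. Take $\Phi$ as in Lemma \ref{inv}, a function $E=\cO(\tau\rho^{-2}V)$ on $M$, and a function $\td=\cO(1)$ on $K$ lying between positive constants. Put $\mu=\delta\td^\nu$ and $U=G_\Phi(\chi w_\mu^p)$. The lower bound on the Green kernel and Lemma \ref{inv} give
$$U\ge cV,\qquad U=\cO(V),\qquad U=\chi w_\mu+\cO(\varkappa\rho^\sigma V).$$
Let $\phi_0=G_\Phi E=\cO(\tau V)$. Let $\phi_1=\cO(\tau V)$ and $b_i$ be given by Lemma \ref{inv}(c) with $F=\chi W_\mu\phi_0$. Define
$$v=U+\phi_0+G_\Phi(-\chi\Delta_x\phi_1),\qquad \Pi E=\chi\sum_ib_iW_\mu Z_i .$$
Then
\begin{equation}\label{v}
v=U+\cO(\tau V)=\chi w_\mu+\cO(\delta^{-2\beta}\rho V).
\end{equation}
We have
\begin{align*}
A_\Phi v&=\chi w_\mu^p+E+\chi W_\mu(\chi\phi_0+\phi_1)-\Pi E,\\
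v^q&=U^p+pU^{p-1}(v-U)+\cO(\e V^p)=\chi w_\mu^p+\chi W_\mu(\chi\phi_0+\phi_1)+\cO(\varkappa\rho^\sigma V^p),
\end{align*}
where the last equality uses Lemma \ref{inv}(b). By \eqref{weights},
\begin{equation}\label{eq1}
S_\Phi(v)=E-\Pi E+\cO(\varkappa\e\rho^{-2}V).
\end{equation}

{\bf Step 2. Translations.} Let $\mathsf c=\int(\partial_1w)^2$. We claim that
\begin{equation}\label{eq2}
\int\chi S_\Phi(v)\nabla_xv\,dx=\mathsf c\,J\Phi+\cO(\delta).
\end{equation}
The expression $(\Delta_xv+v^q)\nabla_xv$ is a divergence in $x$, so it contributes $\cO(\delta^{N-2})$. The term with $B_\Phi v=\cO(V)$ contributes $\cO(\delta)$, by \eqref{weights}. Finally, $\int\chi\partial_iv\,\partial_jv\,dx=\mathsf c\,\delta_{ij}+\cO(\delta^{1-2\beta})$ by \eqref{v}. The claim follows from \eqref{A}.

{\bf Step 3. Dilations.} Let $R=\delta^{10\beta}$, so that $R^{-m}=\delta^{-1/10}$. We claim that
\begin{equation}\label{eq3}
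\int\chi_RS_\Phi(v)\,\cZ v\,dx=-\mathsf b\,\e\,\td\,\big(\cR_\delta(\td)+\cO(\delta^{2\beta})\big).
\end{equation}
Here $\cR_\delta(\td)=\cL\td\pm1/\td$ if $N\ne4$. For $N=4$,
\begin{equation}\label{R4}
\cR_\delta(\td)=\cL\td\pm\frac1\td+\frac1{|\log\delta|}\Big(\mathcal N(\td)-\frac12\Lambda(\log\Lambda_\delta)\td\Big),\qquad\Lambda_\delta=\frac\Lambda{1+\delta\Lambda}.
\end{equation}
The operator $\mathcal N$ is independent of $\delta$. It is the sum of an element of $\Psi^2$ and a smooth function of the $2$-jet of $\td$.

The Pohozaev identity in the fibre gives
$$\int\chi_R(-\Delta_xv-v^q)\cZ v\,dx=\mathcal B(v)-\Big(\gamma-\frac N{q+1}\Big)\int\chi_Rv^{q+1}dx+\cO\big((\delta/R)^N\big),$$
where
$$\mathcal B(v)=\int\partial_r\chi_R\,\Big(\partial_rv\,\cZ v-\frac r2|\nabla_xv|^2\Big)dx .$$
The middle term equals $\mp\mathsf b\e+\cO(\e\delta^{1/2})$. In the terms containing $H_\Phi$ and $B_\Phi$ we use \eqref{v}, \eqref{B0} and the bound $\int_{r\le2R}\rho V^2dx=\cO(\e R)$. Since $\nabla_xw_\mu\,Z_0$ is odd, the left side of \eqref{eq3} equals
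\begin{equation}\label{poh}
\mathcal B(v)+\int\chi_R(B^\circ w_\mu)Z_0\,dx\mp\mathsf b\e+\cO(\e\delta^{7\beta}).
\end{equation}

\emph{Case $N\ge5$.} Both $\mathcal B(v)$ and the error made by removing $\chi_R$ are $\cO(\e\delta^{1/2})$. The integral $\int(\partial_\mu w_\mu)^2$ is independent of $\mu$, so the terms in $|\nabla\mu|^2$ vanish. Moreover $\int w\,\cZ w=-\int w^2$, and Beta integrals give $\int w^2=a_N\int(\cZ w)^2$. Thus
$$\int(B^\circ w_\mu)Z_0\,dx=-\Big(\int(\cZ w)^2\Big)\,\mu\Big(-\Delta_K\mu+a_Nh\mu-\frac{1+\gamma a_N}N(\operatorname{tr}\mathcal Q)\mu\Big)=-\mathsf b\e\,\td\,\cL\td ,$$
because $(1+\gamma a_N)/N=3/(N+2)$. This proves \eqref{eq3}.

\emph{Cases $N=3,4$.} By the interpolation remark of Section \ref{s3}, it is enough to estimate the remainders in the supremum norm. The resolvent identity and Lemma \ref{inv}(a) give $v=G(\chi w_\mu^p)+\cO(\delta^{1-2\beta}V)$. Also
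$$\int w_\mu^p\,dx=\alpha(N-2)|\mathbb S^{N-1}|\,\delta^\gamma\td .$$
For $R\le r\le2R$, split the integral defining $G(\chi w_\mu^p)$ at $|x'|=R/2$. In the inner part replace the kernel by its value at $x'=0$; the error is $O(|x'|R^{-m})$ in $C^1$. In the outer part, $w_\mu^p\le C\delta^{\gamma+2}R^{-N-2}$. Hence
$$v=\alpha\delta^\gamma\big(\Gamma\td+O(\delta^{3/4})\big)\quad\text{in }C^1(\{R\le r\le2R\}).$$
The quadratic form $\mathcal B$ vanishes on $r^{2-N}$. Expanding it and using Lemma \ref{gamma}, we get
$$\mathcal B(v)=\alpha^2\delta^{N-2}\Big(-\gamma|\mathbb S^{N-1}|\,\td\int_0^\infty\partial_r\chi_R\,(2\gamma+r\partial_r)\overline{\Gamma_1\td}\,dr+\cO(R^{1/2})\Big).$$
We now insert the expansion of $\overline{\Gamma_1\td}$, removing the derivative from its remainder by integration by parts.

For $N=3$ this gives $\mathcal B(v)=-2\pi\alpha^2\delta\,\td\,\cL\td+\cO(\e R^{1/2})$. The integral in \eqref{poh} is $\cO(\e R)$, and \eqref{eq3} follows.

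For $N=4$ it gives, with a constant $c$ depending only on $\chi_0$,
$$\mathcal B(v)=2\pi^2\alpha^2\delta^2\,\td\,\big((\log R+c)\cL\td+\tfrac12\Lambda(\log\Lambda)\td+2P\td\big)+\cO(\e R^{1/2}).$$
The spherical mean of $(B^\circ w_\mu)Z_0$ is $\delta^{-2}$ times a smooth function of $r/\delta$ and of the $2$-jet of $\td$. For large $r/\delta$ it equals $-\alpha^2\delta^2r^{-4}\td\,\cL\td+\cO(\delta^4r^{-6})$. So the integral in \eqref{poh} is
$$-2\pi^2\alpha^2\delta^2\,\td\,\cL\td\,\log(R/\delta)+\delta^2\mathcal N_0(\td)+\cO(\delta^4R^{-2}),$$
where $\mathcal N_0$ is a smooth function of the $2$-jet. The terms in $\log R$ cancel. Since $\log\Lambda-\log\Lambda_\delta=\log(1+\delta\Lambda)$ maps $\cO(1)$ into $\cO(\delta)$, we obtain \eqref{eq3}.

{\bf Step 4. The zero of $\cR_\delta$.} If $N\ne4$, put $d_\delta=d$. Let $N=4$ and $l>k/2$. The spectral multiplier
$$\mathsf a_\delta=1-\frac{\log\Lambda_\delta}{2|\log\delta|}$$
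takes values in $[\frac12,1]$ and tends to $1$ strongly. Its derivatives with respect to $\delta\partial_\delta$ are $O(1/|\log\delta|)$. Hence $\cR_\delta(d)\to0$ in $H^l$, and
$$\cR_\delta'(d)=\Lambda\mathsf a_\delta+(\cM-\Lambda)+o(1)\quad\text{as operators }H^{l+2}\to H^l .$$
Here $\cM-\Lambda$ is a multiplication operator, and $(\Lambda\mathsf a_\delta)^{-1}\to\Lambda^{-1}$ in the operator norm of $H^{l+2}$. Since $\cM$ is invertible, $\cR'_\delta(d)$ has a uniformly bounded inverse. The implicit function theorem gives a locally unique zero $d_\delta$ of $\cR_\delta$ with $d_\delta\to d$ in $H^{l+2}$. Differentiating the equation shows that its $\delta\partial_\delta$-derivatives tend to zero. This holds for every $l$, once $\delta$ is small.

In all cases put $\cM_\delta=\cR_\delta'(d_\delta)$. The operators $\cM_\delta^{\pm1}$ preserve the class $\cO(1)$. The inverse is uniformly bounded on $L^2$ and tends strongly to $\cM^{-1}$. Moreover,
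\begin{equation}\label{eq4}
\cM_\delta^{-1}\cR_\delta(d_\delta+f)=f+\cO(\delta^{2\beta})\quad\text{for }f=\cO(\delta^\beta).
\end{equation}

{\bf Step 5. The fixed point.} Let $\cX^s$ be the set of triples $a=(E,\Phi,f)$ with
$$E=\cO(\delta^{s}\tau\rho^{-2}V),\qquad\Phi=\cO(\delta^{s+1-\beta}),\qquad f=\cO(\delta^{s+\beta}).$$
For $a\in\cX^0$ put $\td=d_\delta+f$ and define $v$ as in Step 1. With a view to (a), fix $\psi=\cO(V^p)$ and let $\mathcal S=S_\Phi(v)-t\delta^4\psi$, where $t\in[0,1]$. Define $\cT(a)=(E^+,\Phi^+,f^+)$ by
\begin{gather*}
E^+=E-\Pi E-\mathcal S,\qquad \Phi^+=\Phi-(\mathsf cJ)^{-1}\int\chi\,\mathcal S\,\nabla_xv\,dx,\\
f^+=f+\cM_\delta^{-1}\Big(\frac1{\mathsf b\e\td}\int\chi_R\,\mathcal S\,\cZ v\,dx\Big).
\end{gather*}
By \eqref{eq1}, \eqref{eq2}, \eqref{eq3} and \eqref{eq4}, $\cT$ maps $\cX^0$ into $\cX^\beta$.

This alone makes $\cT$ a contraction, much as in the Earle--Hamilton theorem \cite{eh}. Indeed, let $a\in\cX^0$ and $a'\in\cX^s$. The family $a+t'\delta^{-s}a'$, with a new auxiliary parameter $t'$, lies in $\cX^0$. So the $t'$-derivative of its image lies in $\cX^\beta$. Evaluating at $t'=0$, or integrating over $0\le t'\le\delta^s$, gives
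\begin{equation}\label{contr}
D\cT(a)a'\in\cX^{s+\beta}\quad(s\in\R),\qquad \cT(a+a')-\cT(a)\in\cX^{s+\beta}\quad(s\ge0).
\end{equation}
The iterates $a_l=\cT^l(0)$ therefore satisfy $a_{l+1}-a_l\in\cX^{(l+1)\beta}$. As in Borel's lemma, put
$$a=\sum_l\chi_0(\delta/\delta_l)(a_{l+1}-a_l),$$
with $\delta_l\to0$ sufficiently fast. Then $a-a_l\in\cX^{l\beta}$ for all $l$, so $\cT(a)=a+\cO(\delta^\infty)$. By \eqref{contr}, this property determines $a$ up to $\cO(\delta^\infty)$.

At the fixed point, $\mathcal S=-\Pi E+\cO(\delta^\infty)$, and the fibre integrals of $\mathcal S$ against $\chi\mu\nabla_xv$ and $\chi_R\cZ v$ are $\cO(\delta^\infty)$. By \eqref{v}, the matrix of the integrals of $\chi W_\mu Z_i$ against these functions is a constant invertible diagonal matrix plus $\cO(\delta^{1/2})$. Hence $b_i=\cO(\delta^\infty)$, and so $\mathcal S=\cO(\delta^\infty)$.

Finally, \eqref{eq2} gives $\Phi=\cO(\delta)$. We may thus take $\varkappa=1$ in \eqref{eq1}, which gives $E=\cO(\e\rho^{-2}V)$ and $v=U+\cO(\e V)$. Taking $u=v$ for $\psi=0$ proves \eqref{u}.

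{\bf Step 6. Proof of (a) and (b).} Let $v_t$ and $\Phi_t$ be given by Step 5 for the function $\psi$. By uniqueness they agree with $u$ and $\Phi$ at $t=0$, up to $\cO(\delta^\infty)$. A dot will denote $\delta^{-4}\partial_t|_{t=0}$. Put $u_t=v_t\circ\Theta_{\Phi_t}^{-1}\circ\Theta_{\Phi_0}$ and $T=\dot u$. Differentiating the equation gives $LT=\psi+\cO(\delta^\infty)$. Moreover $T=\dot v-X\cdot\nabla v$, where $X$ is a smooth vector field depending linearly on the $1$-jet of $\dot\Phi$.

We have $\dot a=D\cT(a)\dot a+a^\sharp+\cO(\delta^\infty)$, where
$$a^\sharp=\Big(\psi,\ (\mathsf cJ)^{-1}\!\int\chi\psi\nabla_xv\,dx,\ -\cM_\delta^{-1}\Big(\frac1{\mathsf b\e\td}\int\chi_R\psi\,\cZ v\,dx\Big)\Big)\in\cX^{-2-\beta}.$$
By \eqref{contr}, $\dot a\in\cX^{-2-\beta}$. Introducing $t'$ as above, we see that the bounds on $v$ in Step 1 may be differentiated in the direction $\dot a$, at the cost of a factor $\delta^{-2-\beta}$. This gives (a).

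In case (b), parity and \eqref{v} give $\int\chi\psi\nabla_xv\,dx=\cO(1)$. So the first two entries of $a^\sharp$ satisfy the bounds of $\cX^{-\sigma}$, while $a^\sharp\in\cX^{-\sigma-\beta}$. By \eqref{contr}, $\dot a-a^\sharp\in\cX^{-\sigma}$. Hence
$$\e\dot f\to-\mathsf b^{-1}\cM^{-1}(\psi_0/d)\ \text{ in }L^2(K),\qquad \e\dot\Phi=\cO(\delta^{1-\beta}).$$
Differentiating \eqref{v} gives
$$\e\dot v=-\chi\,\frac{\nu\e\dot f}{\td}Z_0+\cO(\delta^{-3\beta}\rho V).$$
The field $X$ is the sum of a field $X^\perp(y)\cdot\nabla_x$ and a field tangent to $K$. Therefore $\e\int_M\psi\,X\cdot\nabla v=\cO(\delta^{1-\beta})$, and (b) follows.
\end{proof}

\section{An exact solution: proof of Theorem \ref{main}}\label{s5}

Let $u$, $\Phi$, $\mu$ and $L$ be as in Proposition \ref{approx}. By \eqref{u} and \eqref{weights},
\begin{equation}\label{W}
W=\chi W_\mu+\cO(\e\rho^{-2}).
\end{equation}
Call $\delta$ \emph{good} if $S_\Phi(\tilde u)=0$ has a solution with $\|\tilde u-u\|_{C^1}\le\delta^m$. Such a solution is positive, because $u\ge c\delta^\gamma$. By \eqref{u}, $u_\e=\tilde u\circ\Theta_\Phi^{-1}$ satisfies \eqref{conc} and has the profile described in the introduction.

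Local elliptic estimates give
\begin{equation}\label{ell}
\|\phi\|_{C^1}\le\delta^{-C}\big(\|L\phi\|_{L^\infty}+\|\phi\|_{L^2}\big)
\end{equation}
for a fixed $C$. The nonlinearity has derivatives bounded by powers of $1/\delta$ near $u$, and $S_\Phi(u)=\cO(\delta^\infty)$. The contraction principle in a ball of $C^1$, with radius a large power of $\delta$, therefore shows that for each $l$
\begin{equation}\label{good}
\text{every small $\delta$ with $\operatorname{dist}(0,\operatorname{spec}L)\ge\delta^l$ is good.}
\end{equation}
Here $L$ is regarded as a self-adjoint operator on $L^2(M,g_\Phi)$. The next result, proved in Section \ref{s6}, describes the almost kernel.

\begin{proposition}\label{kernel}
Along a sequence $\delta\to0$, let $\phi$ be real functions with $\|\phi\|_{H^1}=1$ and $\|L\phi\|_{L^2}\le\delta^5$. Put $e(y)=\delta^{-2}\int\chi\phi Z_*\,dx$. Then $\|\phi-\chi eZ_*\|_{H^1}\to0$, and $\|e\|_{L^2(K)}$ stays between two positive constants.
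\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), Proposition \ref{sing} provides a non-degenerate $d$. The ordered eigenvalues $\lambda^{(j)}(\delta)$ of $L$ are locally Lipschitz. At almost every $\delta$, the derivative of $\lambda^{(j)}$ is the derivative of the Rayleigh quotient at some corresponding eigenfunction $\phi$ \cite{kato}. Normalize $\|\phi\|_{H^1}=1$ and suppose that $|\lambda^{(j)}|\le\delta^5$.

The $\delta\partial_\delta$-derivatives of $g_\Phi$ and $h\circ\Theta_\Phi$ are $\cO(\delta)$. By \eqref{W}, Hardy's inequality in the fibres, Proposition \ref{kernel} and \eqref{Zstar},
$$\|\phi\|_{L^2}^2\,\delta\partial_\delta\lambda^{(j)}=-\int\chi(\mu\partial_\mu W_\mu)\phi^2+o(1)=2\lambda_0\int_K\hat\mu^{-2}e^2+o(1)\ge c .$$
Thus $\delta\partial_\delta\lambda^{(j)}\ge c$ almost everywhere on the set where $|\lambda^{(j)}|\le\delta^5$ and $\delta$ is small.

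Fix $l>5$ and let $t$ be small. The set of $\delta\in[t/2,t]$ with $|\lambda^{(j)}|\le t^l$ is then an interval of length at most $Ct^{l+1}$. Since $W\le\delta^{-3}$, Weyl's law shows that it is non-empty for at most $Ct^{-2m}$ indices $j$. By \eqref{good}, the values in $[t/2,t]$ which are not good have measure at most $C_lt^{l+1-2m}$. Summing over dyadic intervals and using \eqref{delta} completes the proof.
\end{proof}

\section{The almost kernel: proof of Proposition \ref{kernel}}\label{s6}

Unmarked norms are $L^2$ norms. Put $[\phi]=\|\phi\|+\|\rho\nabla\phi\|$. Hardy's inequality gives $\|\phi/\rho\|\le C$.

\smallskip
{\bf Step 1. We have $[\phi]=\cO(\sqrt\e)$.} Let $s_0=1+\sigma/2=\min\{2,N/2\}$. For $s<s_0$, Hardy's inequality in the fibres gives $\|\rho^{-s}\psi\|\le C\|\psi\|_{H^2}$. So $\rho^{-s_0}G_\Phi$ and its adjoint have norm $\cO(1)$ on $L^2$. Since $\phi=G_\Phi(W\phi+L\phi)$ and $W=\cO(\sqrt\e\,\rho^{-s_0-1})$, we get $\|\phi\|=\cO(\sqrt\e)$. Testing $L\phi$ against $\rho^2\phi$ gives the bound on $\|\rho\nabla\phi\|$.

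\smallskip
{\bf Step 2. Decomposition.} On $NK$, with the measure $dx\,dy$, write
$$\chi\phi=eZ_*+\phi',\qquad \phi'=\sum_{i=0}^Nf_iZ_i+\phi^\perp,\qquad\int W_\mu Z_i\phi^\perp dx=0\quad(0\le i\le N).$$
Here $f_0$ is a function on $K$ and $f=(f_1,\dots,f_N)$ is a normal section. Both $\phi'$ and $\phi^\perp$ are orthogonal to $Z_*$ in each fibre. By Cauchy--Schwarz,
$$\|e\|+\delta\|\nabla e\|+\|f_0\|+\|f\|\le C .$$
In particular $\|\phi'/\rho\|\le C$ and $[\phi']=\cO(\sqrt\e)$. Let
$$Q(\phi_1,\phi_2)=\iint\big(\nabla_x\phi_1\cdot\nabla_x\phi_2-W_\mu\phi_1\phi_2+\nabla_y\phi_1\cdot\nabla_y\phi_2\big)\,dx\,dy .$$
Compare $Q(\chi\phi,\phi')$ with $\int_M\chi\phi'L\phi$. By \eqref{metric}, \eqref{W} and Step 1,
$$|Q(\chi\phi,\phi')|\le\cO(\e)+\cO(\sqrt\e)\|\nabla_y\phi'\| .$$
Next we use $\int Z_*\phi'\,dx=0$, the derivative of this identity in $y$, and an integration by parts on $K$. With $\Delta_y$ the horizontal Laplacian,
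$$|Q(eZ_*,\phi')|=\Big|\iint e\,\big(2\nabla_yZ_*\cdot\nabla_y\phi'+\phi'\Delta_yZ_*\big)\Big|\le C\delta\|\nabla_y\phi'\|+C\delta^2 .$$
The spectral properties of $-\Delta_x-W_\mu$ give $Q(\phi',\phi')\ge\|\nabla_y\phi'\|^2+c\|\nabla_x\phi^\perp\|^2$. Therefore
\begin{equation}\label{small}
\|\nabla_y\phi'\|+\|\nabla_x\phi^\perp\|+\|\phi^\perp/r\|=\cO(\sqrt\e).
\end{equation}

{\bf Step 3. The coefficients $f_i$ vary slowly.} We claim that
\begin{equation}\label{slow}
f_i=f_i^\flat+o(1)\ \text{ in }L^2(K),\qquad\text{with }f_i^\flat=\cO(1).
\end{equation}
It suffices to show that, for every $\eta>0$, the spectral components above frequency $\delta^{-\eta}$ tend to zero. A diagonal argument then lets $\eta$ tend to zero with $\delta$, and we take for $f_i^\flat$ the remaining components.

Differentiating the integrals which define $f_i$ gives $\|\nabla f_i\|\le C+C\delta^{-1}\|\nabla_y\phi'\|$. This is $\cO(1)$ if $N\ge4$, which proves the claim in that case.

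Let $N=3$, and now put $R=\delta^\eta$ with $\eta$ small. Let $f_R$ be the mean of $\phi'$ over the shell $R<|x|<2R$, divided by the mean of $Z_0$. The latter has size $\delta^{1/2}/R$. By \eqref{small},
$$\|f_R-f_0\|\le C(R/\delta)^{1/2}\|\phi^\perp/r\|=\cO(R^{1/2}),\qquad\|\nabla f_R\|\le C(R\delta)^{-1/2}\|\nabla_y\phi'\|+C=\cO(R^{-1/2}).$$
So the part of $f_0$ above frequency $1/R$ is $\cO(R^{1/2})$.

To treat $f$, let $Y$ be a normal section of class $H^2$ and put $X=\chi_RY\cdot\nabla_x$. Then $L(Xu)=[A_\Phi,X]u+XS_\Phi(u)$. The field $Y\cdot\nabla_x$ commutes with $-\Delta_x+H_\Phi\cdot\nabla_x$. Second derivatives of $Y$ come only from the horizontal second derivatives in $B_\Phi$. By \eqref{A}, \eqref{metric} and \eqref{u},
$$\big|L(Xu)+\chi_R\,\Delta_KY\cdot\nabla_xw_\mu\big|\le\cO(V)|\nabla^2Y|+\cO(R^{-2}\rho^{-1}V)\big(|Y|+|\nabla Y|\big),$$
where $\Delta_K$ is the Laplacian of the normal connection. Both $L(Xu)$ and the main term are supported in $r\le2R$.

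We integrate against $\phi$, using $\int_{r\le2R}V^2dx\le C\delta R$. In the main term, $eZ_*$ and $f_0Z_0$ drop out by parity. The function $\phi^\perp$ contributes $\cO(\delta R^{1/2})\|Y\|_{H^2}$, by \eqref{small}. By Step 1, the first error term and the correction to the volume element obey the same bound. The second error term contributes $\cO(\delta R^{-2})\|Y\|_{H^1}$, by the decomposition of $\phi$, \eqref{weights} and \eqref{small}. Since $\|L\phi\|\le\delta^5$, we obtain
$$\Big|\int_K\hat\mu f\cdot\Delta_KY\Big|\le\cO(R^{1/2})\|Y\|_{H^2}+\cO(R^{-2})\|Y\|_{H^1}.$$
Choose $Y$ with frequencies above $R^{-3}$, such that $\Delta_KY$ is the part of $\hat\mu f$ above that frequency. It follows that this part is $\cO(R^{1/2})$. So $\hat\mu f$, and hence $f$, satisfies \eqref{slow}.

\smallskip
{\bf Step 4. Conclusion.} Let $\tilde Z_i$ be the projection of $W_\mu Z_i$ onto the $L^2$-orthogonal complement of $Z_*$ in the fibre. Apply Proposition \ref{approx}(a) to $\psi=\chi\sum_if_i^\flat\tilde Z_i$. Then
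$$\int_M\phi\psi=\int_MT\,L\phi+\cO(\delta^\infty)\to0 .$$
On the other hand,
$$\int_M\phi\psi=\sum_i\Big(\int W_\mu Z_i^2\,dx\Big)\int_Kf_if_i^\flat+o(1),$$
and the factors in parentheses are positive constants. By \eqref{slow}, $f_i\to0$ in $L^2$ for all $i$. Together with \eqref{small} and Step 1, this gives $\|\phi-\chi eZ_*\|_{H^1}\to0$. Finally, coercivity gives
$$c\le\int_M\phi A_\Phi\phi=\int_MW\phi^2+o(1)\le C\|e\|^2+o(1).\qquad\qed$$

\section{The resonant values: proof of Theorem \ref{all}}\label{res}

Let $k=1$, and let $y$ be arclength on $K$. In case (i), condition \eqref{twist} holds because $\cM$ is positive definite. Suppose, for contradiction, that there is a sequence $\delta\to0$ of values which are not good. We work along this sequence. By \eqref{good}, $L$ has an eigenvalue which is $\cO(\delta^\infty)$.

\smallskip
{\bf Step 1. Oscillating solutions of the linear equation.} Let $\cW$ be the class of families which are $\cO(\delta^{-\gamma}(\delta/\rho)^l)$ for every $l$. Let $\cW^\perp$ consist of those orthogonal to $Z_*$ in each fibre. Multiplication by $\chi$ changes an element of $\cW$ by $\cO(\delta^\infty)$, so we regard it as a function on $M$ or on $NK$ as convenient. By \eqref{A}, \eqref{metric} and \eqref{W},
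\begin{equation}\label{L1}
L=-\Delta_x-W_\mu+\delta^{-1}p_1-(1+\delta p_2)\nabla_y^2+\delta D_1\nabla_y+D_0 .
\end{equation}
Here $p_1,p_2=\cO(\rho/\delta)$ are real functions, and $D_0,D_1$ are differential operators in $x$ which preserve $\cW$. Let $\langle p_j\rangle=\delta^{-2}\int\chi p_jZ_*^2\,dx$. Define $\kappa(y)>0$, a number $\omega$, and a coordinate $s\in\R/2\pi\mathbb Z$ on $K$ by
$$(1+\delta\langle p_2\rangle)\kappa^2=\lambda_0\hat\mu^{-2}-\delta\langle p_1\rangle,\qquad\omega=\frac1{2\pi\delta}\int_K\kappa\,dy,\qquad ds=\frac{\kappa\,dy}{\delta\omega}.$$
Let $n$ be an integer with $|n-\omega|\le\frac12$. Put $L_j=\delta^2\ee^{-\ii jns}L\,\ee^{\ii jns}$ and $\psi_*=\kappa^{3/2}Z_*$. For $a\in\cW$ and $j=1,2$, \eqref{L1} gives
\begin{equation}\label{Lj}
L_ja\in\big(\delta^2(-\Delta_x-W_\mu)+j^2\lambda_0\hat\mu^{-2}\big)a+\delta\cW .
\end{equation}
The operator in parentheses is invertible on $\cW$ if $j=2$, and on $\cW^\perp$ if $j=1$. Iterating, we see that
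\begin{equation}\label{two}
\text{for each }\psi\in\cW\text{ there is }a\in\cW\text{ with }L_2a=\psi+\cO(\delta^\infty).
\end{equation}

For $j=1$ we need the next order. Up to $\delta^2\cW$, the operator $L_1$ acts on $\cW$ as
$$\delta^2(-\Delta_x-W_\mu)+\delta p_1+(1+\delta p_2)\kappa^2+2\kappa^2\frac{n-\omega}\omega-\ii\delta(2\kappa\nabla_y+\kappa').$$
Since $\nabla_yZ_*\in\cW^\perp$, the choice of $\kappa$ gives, for every function $b=\cO(1)$ on $K$,
\begin{equation}\label{transport}
L_1(b\kappa^{-1/2}Z_*)\in\frac2\omega\big((n-\omega-\ii\partial_s)b\big)\psi_*+\delta\cW^\perp+\delta^2\cW .
\end{equation}
We claim that for each $\psi\in\cW$ there are $a\in\delta^{-1}\cW$ and a constant $\mathsf k=\cO(1)$ such that
\begin{equation}\label{one}
L_1a=\psi-\mathsf k\,\psi_*+\cO(\delta^\infty).
\end{equation}
Write $\psi=\varphi(s)\psi_*+\psi^\perp$ with $\psi^\perp\in\cW^\perp$, and let $\mathsf k$ be the mean of $\varphi$. The operator $n-\omega-\ii\partial_s$ is uniformly invertible on functions of mean zero. So \eqref{transport}, with some $b=\cO(1/\delta)$, reduces the error to $\cW^\perp+\delta\cW$. Then \eqref{Lj} reduces it to $\delta\cW$. Iteration and Borel summation prove \eqref{one}.

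Starting instead from \eqref{transport} with $b=1$, the same procedure gives $a_*$ and a constant $\mathsf k_*$ with
\begin{equation}\label{star}
a_*\in\kappa^{-1/2}Z_*+\delta\cW,\qquad L_1a_*=\mathsf k_*\psi_*+\cO(\delta^\infty).
\end{equation}

{\bf Step 2. The almost kernel is a plane.} Let $\phi$ and $e$ be as in Proposition \ref{kernel}. Put
$$\ell(\phi)=\delta^{-2}\int_M\phi\,\ee^{\ii ns}\psi_*\in\mathbb C .$$
We claim that $|\ell(\phi)|\ge\delta$ for small $\delta$. Test $L\phi$ against $\chi bZ_*$, for an arbitrary $b\in H^2(K)$. By \eqref{L1},
$$\Big|\int\kappa e\,(1+\omega^{-2}\partial_s^2)b\,ds\Big|\le\cO(\delta)\,\|(1-\omega^{-2}\partial_s^2)b\|_{L^2}.$$
So the Fourier coefficients $e_j$ of $\kappa e$ in the variable $s$ satisfy
$$\sum_j|e_j|^2\Big(\frac{j^2-\omega^2}{j^2+\omega^2}\Big)^2=\cO(\delta^2).$$
For each $\eta>0$, the modes with $\big||j|-n\big|>\delta^{-\eta}$ therefore tend to zero in $L^2$. Let $\eta\to0$ slowly, and let $\ee^{\ii ns}\varphi$ be the part of $\kappa e$ with $|j-n|\le\delta^{-\eta}$. Then $\varphi=\cO(1)$. Since $e$ is real and $\|e\|\ge c$, the function $\psi=\kappa^2\varphi Z_*$ satisfies
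$$\Big|\delta^{-2}\int_M\phi\,\ee^{\ii ns}\psi\Big|\ge c .$$
Testing $L\phi$ against $\ee^{\ii ns}a$, with $a$ from \eqref{one}, gives $|\mathsf k\,\ell(\phi)|\ge c/2$. As $\mathsf k=\cO(1)$, the claim follows.

Let $\mathcal Y$ be the real span of the eigenfunctions of $L$ with eigenvalues in $[-\delta^5,\delta^5]$. The real linear map $\ell$ is injective on $\mathcal Y$, so $\dim\mathcal Y\le2$. Now test \eqref{star} against an eigenfunction whose eigenvalue is $\cO(\delta^\infty)$. This gives $\mathsf k_*=\cO(\delta^\infty)$. Hence the real and imaginary parts of $\ee^{\ii ns}a_*$ are annihilated by $L$ up to $\cO(\delta^\infty)$. They are asymptotically orthogonal, with $L^2$ norms of order $\delta$. It follows that $\dim\mathcal Y=2$, and that both eigenvalues of $L|_{\mathcal Y}$ are $\cO(\delta^\infty)$. For $z\in\mathbb C$, let $\phi_z$ be the projection of $\operatorname{Re}(z\ee^{\ii ns}a_*)$ onto $\mathcal Y$. By \eqref{ell},
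\begin{equation}\label{phiz}
\|\phi_z-\operatorname{Re}(z\ee^{\ii ns}a_*)\|_{C^1}\le\cO(\delta^\infty)|z| .
\end{equation}

{\bf Step 3. The reduced energy.} Let $P^\perp$ be the projection onto $\mathcal Y^\perp$. By \eqref{ell}, $L^{-1}P^\perp:L^\infty\to C^1$ has norm at most $\delta^{-C}$. Put
$$F_2=q(q-1)u^{q-2},\qquad F_3=q(q-1)(q-2)u^{q-3}.$$
Fix a large $l$; below, $C$ does not depend on $l$. For $|z|\le\delta^l$, the contraction principle gives a small $\varphi_z\in\mathcal Y^\perp$, smooth in $z$, with $P^\perp S_\Phi(u+\phi_z+\varphi_z)=0$. In $C^1$ it satisfies
$$\varphi_z=\tfrac12L^{-1}P^\perp(F_2\phi_z^2)+O(\delta^{-C}|z|^3)+\cO(\delta^\infty).$$
Let $I(z)$ be the energy of $u+\phi_z+\varphi_z$, for the functional whose gradient is $S_\Phi$. Interior critical points of $I$ give solutions. Taylor expansion yields
$$I(z)-I(0)=-\frac16\int F_2\phi_z^3-\frac1{24}\int F_3\phi_z^4-\frac18\int F_2\phi_z^2\,L^{-1}P^\perp(F_2\phi_z^2)+O(\delta^{-C}|z|^5)+\cO(\delta^\infty).$$

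If $j\ne0$ and $F=\cO(\delta^{-C})$, then $\int_M\ee^{\ii jns}F=\cO(\delta^\infty)$, by repeated integration by parts in $s$. By \eqref{phiz}, the cubic term involves only $j=\pm1,\pm3$, so it is $\cO(\delta^\infty)$. The second term is $\cO(1)|z|^4$. For the third, write
$$F_2\phi_z^2=\tfrac12|z|^2\psi+\tfrac12\operatorname{Re}\big(z^2\ee^{2\ii ns}F_2a_*^2\big)+\cO(\delta^\infty),\qquad\psi=F_2|a_*|^2 .$$
Proposition \ref{approx}(a) and \eqref{two} solve the linear equation for each part, up to $\cO(\delta^\infty)$. Since $L|_{\mathcal Y}=\cO(\delta^\infty)$, these solutions may replace $L^{-1}P^\perp$ in the integral, with an error $\cO(\delta^\infty)$. The cross terms oscillate and are negligible. As $F_2a_*^2\in\delta^{-2}\cW$, the oscillating part contributes $\cO(1)|z|^4$.

By \eqref{u} and \eqref{star},
$$\psi\in p(p-1)w_\mu^{p-2}\kappa^{-1}Z_*^2+\delta^{-1}\cW .$$
So $\psi$ is even up to $\cO(\delta V^p)$. By \eqref{Zstar},
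$$\int\chi\psi Z_0\,dx=2\lambda_0\hat\mu^{-2}\kappa^{-1}+o(1)\to2\sqrt{\lambda_0}\,d^{-\nu}.$$
Proposition \ref{approx}(b) now gives, uniformly for $|z|=\delta^l$ with $l>C$,
$$I(z)-I(0)=-\frac{|z|^4}{\e}\Big(\frac{\nu\lambda_0}{8\mathsf b}\int_Kd^{-1-\nu}\cM^{-1}(d^{-1-\nu})\,dy+o(1)\Big).$$
By \eqref{twist}, $I(z)-I(0)$ has a strict constant sign on this circle. Hence $I$ has an interior extremum in the disc $|z|\le\delta^l$. For $l$ large, the corresponding solution lies within $\delta^m$ of $u$ in $C^1$. Thus $\delta$ is good, which is a contradiction. \qed

\section{Proof of Lemma \ref{gamma}}\label{s8}

By \eqref{A} with $\Phi=0$,
$$A(\chi fr^{2-N})=(N-2)|\mathbb S^{N-1}|f\delta_K+F,\qquad|F|\le Cr^{2-N},$$
and $\Gamma_1f=-GF$ near $K$. Since $|F|\le Cr^{-9/4}$, the dyadic sum in the proof of Lemma \ref{inv}(a) gives $|\Gamma_1f|\le Cr^{-1/4}$. Interior estimates give the gradient bound.

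Let $N=3$. The integral of $|F|$ over any ball of radius $s$ is at most $Cs^{m-1}$. So $GF\in C^{1/2}(M)$, and $r|\nabla\Gamma_1f|\le Cr^{1/2}$. This defines $\cL f=-\Gamma_1f|_K$. Green's formula for $\Gamma f$ and $\Gamma f'$ on $\{r>R\}$, with $R\to0$, shows that $\cL$ is symmetric. If $f\ge0$, $f\not\equiv0$ and $f(y)=0$, Fatou's lemma gives
$$-\cL f(y)=\lim_{x\to0}\Gamma f(y,x)\ge4\pi\int_KG(y,y')f(y')\,dy'>0 .$$

It remains to identify the symbols, for $N=3,4$. The operator $G$ is a classical pseudodifferential operator of order $-2$ \cite[Chapter 18]{ho}. Work in a chart of $K$ with an orthonormal normal frame. Choose the amplitude of $G$ to depend on the outgoing variable $y$ and on the incoming normal variable. Up to a smoothing operator,
$$G(f\delta_K)(y,x)=(2\pi)^{-m}\iint\ee^{\ii y\cdot\zeta+\ii x\cdot\xi}\,a(y,\zeta,\xi)\hat f(\zeta)\,d\xi\,d\zeta .$$
Here $a\sim\sum_ja_j$, the term $a_j$ is homogeneous of degree $-2-j$ in $(\zeta,\xi)$, and $a_0=(|\zeta|_y^2+|\xi|^2)^{-1}$. Put $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and
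$$a^\sharp=\sum_{j+|\iota|\le N-2}\frac{\zeta^\iota}{\iota!}\,\partial_\zeta^\iota a_j(y,0,\xi),\qquad a^\flat=a-\big(1-\chi_0(|\xi|/\langle\zeta\rangle)\big)a^\sharp ,$$
where $\iota$ is a multi-index. Taylor's formula gives
$$|\partial_y^{\iota'}\partial_\zeta^\iota a^\flat|\le C\langle\zeta\rangle^{N-1-|\iota|}(\langle\zeta\rangle+|\xi|)^{-N-1}.$$
So $a^\flat$ contributes an element of $\Psi^{N-2}$, with symbol $(2\pi)^{-N}\int a^\flat d\xi$, plus $O(r^{1/2})$.

Each term of $a^\sharp$ has the form $\zeta^\iota b(y,\xi)$, where $b$ is homogeneous of degree $-l$ in $\xi$ and $|\iota|+2\le l\le N$. The inverse Fourier transform of $(1-\chi_0(|\xi|/\lambda))b$ is $\lambda^{N-l}\check b(\lambda x)$. Here $\check b$ is the sum of three functions: a homogeneous function of degree $l-N$, a multiple of $\log|x|$ which occurs only if $l=N$, and a smooth function with bounded gradient.

Taking $\lambda=\langle\zeta\rangle$, we find that $\Gamma f$ is, up to $O(r^{1/2})$, the sum of:
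\begin{itemize}
\item terms homogeneous in $x$ of degrees $2-N,\dots,0$, whose coefficients are derivatives of $f$ of order at most $N-2$;
\item a term $(Df)\log r$, where $D$ is a differential operator of order at most $N-2$;
\item a term $\frac12D(\log\Lambda)f+P'f$, with $P'\in\Psi^{N-2}$.
\end{itemize}
By the bound on $\Gamma_1f$, the terms of negative degree add up to $fr^{2-N}$.

If $N=3$, then $D=0$ because $\Gamma_1f$ is bounded. The homogeneous term of degree zero comes from $a_1$, so it has order zero in $f$. Up to order zero, the symbol of $-\cL$ is therefore
$$\frac{4\pi}{(2\pi)^3}\int_{\R^3}\Big(\frac1{|\zeta|_y^2+|\xi|^2}-\frac1{|\xi|^2}\Big)d\xi=-|\zeta|_y .$$
This proves (a).

If $N=4$, we use the equation $\Delta_x\Gamma_1f=B_0(fr^{-2})+B_0\Gamma_1f$, valid for $r>0$. By \eqref{B0}, the spherical mean of $B_0(fr^{-2})$ is $r^{-2}\cL f+O(r^{-1})$. Test the equation against $R^{-2}\varphi_1(y)\varphi_2(r/R)$, with $\varphi_2\in C_c^\infty(0,\infty)$, and let $R\to0$. The last term disappears, and $\Delta_x\log r=2r^{-2}$ gives $D=\frac12\cL$. Since $(\cL-\Lambda)\log\Lambda\in\Psi^2$, (b) follows. \qed

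\end{document}
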